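\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage{mdframed,xcolor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newmdenv[hidealllines=true,backgroundcolor=gray!25]{shaded}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\Select}{\textsc{Select}}
\newcommand{\Route}{\textsc{Route}}

\title{Deterministic and Message-Optimal Shortcuts\\ in Small Diameter Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kogan and Parter (PODC 2021) showed that $n$-vertex graphs of constant diameter $D\ge3$ have low-congestion shortcuts of quality $\tO(k_D)$, where $k_D=n^{(D-2)/(2D-2)}$. Their \congest\ algorithm is randomized, and on a graph with $m$ edges it takes $\tO(k_D)$ rounds and $\tO(mk_D)$ messages. They asked whether the construction can be derandomized, and whether $\tO(m)$ messages suffice.

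We answer both questions with a single algorithm, which works for every $D\ge3$. It is deterministic, and it computes shortcuts of quality $\tO(D+k_D)$ in $\tO(D+k_D)$ rounds and $\tO(m)$ messages. The same bounds follow for MST. We also determine the worst-case quality of shortcuts up to an absolute constant factor, for all $n$ and $D\ge3$. For $D\le\log n$ it is $\Theta(k_D/\sqrt D)$.
\end{abstract}

\section{Introduction}
Many distributed graph algorithms repeatedly split the network into connected parts and aggregate information inside each part. A part may have a much larger diameter than the network, and low-congestion shortcuts \cite{GH16} measure how far this can be repaired by lending it outside edges. We work in the \congest\ model \cite{Pel00}. The network is a connected graph $G=(V,E)$ with $n$ vertices and $m$ edges. In each synchronous round, an $O(\log n)$-bit message may cross each edge in each direction. Vertices have distinct $O(\log n)$-bit identifiers and do not initially know those of their neighbors. Local computation is free.

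\begin{shaded}
\begin{defn}[\cite{GH16}]
Let $S_1,\dots,S_N\subseteq V$ be disjoint connected sets, called \emph{parts}. Subgraphs $H_1,\dots,H_N$ of $G$ form a \emph{shortcut} with \emph{dilation} $\mathtt d$ and \emph{congestion} $\mathtt c$ if every $G[S_i]\cup H_i$ has diameter at most $\mathtt d$, and no edge lies in more than $\mathtt c$ of these graphs. Its \emph{quality} is $\mathtt c+\mathtt d$.
\end{defn}
\end{shaded}

Quality $O(D+\sqrt n)$ is achievable in every graph of diameter $D$ \cite{GH16}. The corresponding $\tO(D+\sqrt n)$ round bound is by now attained with little else to spare.\footnote{Logarithms are to base $2$. The notation $\tO(\cdot)$ hides a factor $C\log^Cn$ for an absolute constant $C$.} Pandurangan, Robinson and Scquizzato \cite{PRS17} computed an MST in this time with $\tO(m)$ messages, and Elkin \cite{Elk20} did so deterministically. Haeupler, Hershkowitz and Wajc \cite{HHW18} extended this to \emph{partwise aggregation}, in which every vertex must learn an aggregate, such as the minimum, of the $O(\log n)$-bit inputs of its part. Elkin and Goldenfeld \cite{EG26} recently added polylogarithmic memory.

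When $D\ge3$ is a constant, the relevant quantity is not $\sqrt n$ but
\[ k_D=n^{(D-2)/(2D-2)}. \]
A lower bound of $\widetilde\Omega(k_D)$ for MST, and hence for shortcuts, is due to Lotker, Patt-Shamir and Peleg \cite{LPP06} for $D\in\{3,4\}$, and to Elkin \cite{Elk04} and Das Sarma et al.\ \cite{DS12} in general. Kitamura et al.\ \cite{KKOI19} matched it for $D\in\{3,4\}$. Kogan and Parter \cite{KP21} matched it for all constant $D$, obtaining quality $O(k_D\log n)$ in $\tO(k_D)$ rounds. In their algorithm each large part samples edges from the whole graph and explores its sample, at a total cost of $\tO(mk_D)$ messages. They left open both derandomization and a message bound of $\tO(m)$. We know of no later progress on either question. The general construction of Haeupler, R\"acke and Ghaffari \cite{HRG22} is randomized and loses a polynomial in the optimal quality. The deterministic algorithm of \cite{HHW18} is confined to shortcuts inside a single tree.

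\paragraph{Our Results:} The first result settles the two questions simultaneously, and does not require $D$ to be constant.

\begin{shaded}
\begin{thm}\label{thm:main}
There is a deterministic \congest\ algorithm that, for every $D\ge3$, every graph of diameter at most $D$ and every collection of parts, computes a shortcut of quality $\tO(D+k_D)$ in $\tO(D+k_D)$ rounds and $\tO(m)$ messages. It solves partwise aggregation within the same bounds. The vertices need not know $D$.
\end{thm}
\end{shaded}

As in \cite{GH16,KP21}, each vertex is given the identifier of a leader of its part. At the end, it knows which subgraphs $H_i$ contain each of its edges.

\begin{shaded}
\begin{cor}\label{cor:mst}
In graphs of diameter at most $D$, where $D\ge3$, an MST can be computed deterministically in $\tO(D+k_D)$ rounds and $\tO(m)$ messages.
\end{cor}
\end{shaded}

The round bound is optimal up to logarithmic factors by the results above, and $\Omega(m)$ messages are needed for MST in this model \cite{KPPRT15}. The second result removes all logarithmic slack from the combinatorial question. Let $Q(n,D)$ be the least $Q$ such that every collection of parts, in every $n$-vertex graph of diameter at most $D$, has a shortcut of quality at most $Q$.

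\begin{shaded}
\begin{thm}\label{thm:exact}
For all $3\le D<n$, with absolute implied constants,
\[
Q(n,D)=\Theta\big(D+\sqrt{n/\Psi}\,\big),\qquad
\Psi=\begin{cases} D\,n^{1/(D-1)} & \text{if } D\le\log n,\\[2pt] \log n/\log(2D/\log n) & \text{if } D>\log n.\end{cases}
\]
In particular, $Q(n,D)=\Theta(k_D/\sqrt D)$ for $D\le\log n$.
\end{thm}
\end{shaded}

Thus the optimal quality is $\Theta(k_D)$ for constant $D$, and $\Theta(\sqrt{n/\log n})$ for $D=\Theta(\log n)$.

The main idea behind Theorem~\ref{thm:main} is a dichotomy that depends only on the graph. We try to embed a sparse expander, using polylogarithmically many single-commodity flows. If this succeeds, the expander routes for all parts at once. If it fails, a small set of edges meets many shortest paths, and so many vertices lie within distance less than $D/2$ of a small set. These vertices are served by one shallow forest. In that forest we follow the insight of \cite{KP21} that the first edge leaving a part is free, while each further level costs a factor $n^{1/(D-1)}$ in dilation. The expander is built by a variant of the cut-matching game \cite{KRV09,KKOV07}. Other borrowed tools are credited where they are used.

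Two limitations remain. The distributed algorithm attains the bound of Theorem~\ref{thm:exact} only up to polylogarithmic factors. It also uses superpolynomial local computation, which the model permits.

\section{The Deterministic Shortcut Algorithm}\label{sec:alg}
Throughout, $n$ is sufficiently large. Put
\[
q=n^{1/(D-1)},\qquad k=k_D=q^{(D-2)/2},\qquad h=\lfloor (D-1)/2\rfloor,\qquad \rho=q^{h-1},\qquad \sigma=k/\rho .
\]
Then $n=qk^2$. Also $\sigma=q$ for even $D$, and $\sigma=\sqrt q$ for odd $D$. Let $h'=h-1$ if $D\ge5$ is odd, and $h'=h$ otherwise, so that $h'\ge1$.

We assume that $D$ is known and that $q\ge\log^2n$, so $D\le\log n$. Both assumptions are removed at the end of this section. A procedure is \emph{cheap} if it is deterministic and takes $\tO(k)$ rounds and $\tO(m)$ messages. In particular, every deterministic $\tO(1)$-round procedure is cheap. We first build a BFS tree of $G$ \cite{KPPRT15}, rooted at a vertex of maximum degree, called the \emph{coordinator}.

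\paragraph{Stations.}
A \emph{block} is a set of vertices together with a subtree of the BFS tree that contains them. The top vertex of the subtree is the block's \emph{portal}. A \emph{router} on a set of blocks is a hypercube in which every node is assigned to a block, and every block receives one or two nodes. Each hypercube edge is realized by a walk of length $\tO(1)$ between the two portals, and the vertices of the walk know it. The next theorem is proved in Section~\ref{sec:stations}.

\begin{thm}\label{thm:stations}
There is a cheap procedure that computes
\begin{itemize}
\item a set $R$ of $\tO(k/q^{h'-1})$ vertices,
\item $\tO(\sigma)$ \emph{fine} routers, whose blocks have $O(k\rho)$ vertices each, and
\item $\tO(1)$ \emph{coarse} routers, whose blocks have $O(k^2)$ vertices each.
\end{itemize}
The blocks of the routers are disjoint, and every vertex outside them is within distance $h'$ of $R$. Each edge is used $\tO(1)$ times in total by the block trees and the routers' walks.
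\end{thm}

Members of these blocks are \emph{router vertices}, and all other vertices are \emph{forest vertices}. Fix a BFS forest grown from $R$ to depth $h'$, in which each root is its own parent.

\paragraph{Clusters and tokens.}
Each part runs a BFS of depth $k$ from its leader, using its own edges. A part spanned by this search needs no shortcut. The remaining parts have more than $k$ vertices, so there are at most $qk$ of them.

Each remaining part is kept partitioned into \emph{clusters}, and each cluster has a tree. The nodes of the tree are \emph{hosted} by vertices of $G$, and adjacent nodes have equal or adjacent hosts. Every member of the cluster hosts a distinguished \emph{home node}. A \emph{token} is a mark on a node. \emph{Moving} a token attaches a new node to the marked one and transfers the mark to it. \emph{Uniting} tokens of one part that have a common host identifies their nodes, and thereby unites their clusters. A cluster that equals its part $S_i$ leaves the process, and $H_i$ consists of the edges used by its tree. We use three operations, implemented below.

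\medskip\noindent\Merge. A rule declares each cluster \emph{heavy} or \emph{light}, and a union that contains a heavy cluster is heavy. In one phase, every light cluster points to another cluster along an edge of its part. We compute a maximal matching among the pointers that join two light clusters, and join the matched pairs. Every unmatched light cluster then joins its target, which is heavy or matched. Joining adds the pointer edge between the two home nodes. The number of light clusters at least halves, so after $O(\log n)$ phases all remaining clusters are heavy. This is the merging scheme of \cite{KP98}; see also \cite{HHW18}.

\medskip\noindent\Select$(r)$, where $r=O(k)$ is a power of two. Each participating cluster offers at least $r$ \emph{candidate} nodes. The candidates are divided into \emph{queues}. A queue consists either of nodes with a common host, or of home nodes of members of one router block. One candidate of each cluster becomes its only token. From a queue with $\ell$ candidates, $\tO(1+\ell/r)$ are chosen.

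\medskip\noindent\Route. This applies to tokens on home nodes of router vertices, at most one per cluster and $\tO(k)$ per block. It moves each token $\tO(1)$ times, and unites all tokens that share both their part and their router. Every edge is crossed $\tO(k)$ times in total, and $\tO(1)$ times by any one part.

\medskip
Let $\bar\rho$ and $\bar\sigma$ be $\rho$ and $\sigma$ rounded up to powers of two. Let $r$ be the largest power of two not exceeding $q/(C\log n)$, for a large constant $C$. A cluster is \emph{full} if it contains at least $\bar\rho$ router vertices.

\begin{shaded}
\noindent\textbf{Shortcut Construction.} Start with singleton clusters, and a token on each forest vertex.
\begin{enumerate}
\item For $j=1,\dots,h'$:
\begin{enumerate}
\item Move every token to the forest parent of its host, and unite tokens of the same part that meet.
\item If $j<h'$, run \Merge, where a cluster is heavy if it is full or has at least $r$ tokens. Full clusters then drop their tokens. The others run \Select$(r)$ on their tokens, with one queue per host.
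\end{enumerate}
\item Drop all tokens. Run \Merge, where heavy means full.
\item Run \Select$(\bar\rho)$ on the home nodes of router vertices, with one queue per block. \Route\ the tokens that lie in fine routers, and then drop those tokens.
\item Run \Merge, where heavy means having at least $\bar\sigma$ tokens. Run \Select$(\bar\sigma)$ on the tokens, with one queue per block, and \Route\ the chosen ones.
\item Run \Merge\ with every cluster light.
\end{enumerate}
\end{shaded}

Step 1(b) occurs only for $D\ge6$, when $r\le q\le k$. After Step 5, every part is a single cluster.

\paragraph{The congestion argument.}
The calls to \Merge\ use each edge at most once in total. In the first execution of Step 1(a), each forest edge is crossed by at most one token. After any execution, a vertex hosts at most one token per part, and hence at most $qk$ tokens. Selection reduces this to $\tO(1+qk/r)=\tO(k)$. So each later execution sends $\tO(k)$ tokens over a forest edge, at most one from each part.

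The selection in Step 3 leaves $\tO(k)$ tokens in a fine block, and $\tO(k^2/\rho)=\tO(k\sigma)$ in a coarse block. The selection in Step 4 reduces the latter number to $\tO(k)$. Both calls to \Route\ are therefore legal. Altogether:
\begin{quote}
$(\ast)$ Each edge of $G$ carries $\tO(k)$ tree edges, of which $\tO(1)$ belong to any one part. The trees have $\tO(n)$ nodes in total.
\end{quote}
Section~\ref{sec:dilation} shows that, at all times, every tree has diameter $\tO(k)$.

\paragraph{Distributed implementation.}
We replace random choices by the method of conditional expectations on a short seed, used in \congest\ as in \cite{CPS20}. For a power of two $a\le n^{O(1)}$, a \emph{test} is a set of pairs $(x,y)$, where $x$ is an $O(\log n)$-bit key and $0\le y<a$. A function $g$ \emph{hits} the pair if $g(x)=y$.

\begin{lem}\label{lem:hash}
Suppose that the vertices hold $n^{O(1)}$ tests. In $\tO(1)$ rounds they can deterministically agree on a function $g$ that hits at most $(1+1/\log n)|T|/a+O(\log^2n)$ pairs of every test $T$.
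\end{lem}
\begin{proof}
Draw $g$ from a $t$-wise independent family, with $t=\Theta(\log n)$ even and a seed of $O(\log^2n)$ bits. The number $X$ of hits in $T$ is a sum of $t$-wise independent indicators, one per key, with mean $\mu=|T|/a$. For such sums, $\Pr[|X-\mu|\ge A]\le8((t\mu+t^2)/A^2)^{t/2}$ \cite{BR94}. Take
\[A=2\sqrt{t\mu+t^2}\le\mu/\log n+O(\log^2n).\]
The probability is then at most $8\cdot2^{-t}$, so for suitable $t$ the expected number of violated tests is below $1$. Fix the seed bit by bit without increasing this expectation. The conditional expectations are $O(\log^2n)$-bit numbers, and are summed over the BFS tree.
\end{proof}

The cluster trees are rooted. Each node knows its part, a name for its tree, its parent, its children and its depth. A \emph{sweep} is a top-down or bottom-up pass through all trees, sending $\tO(1)$ bits along each tree edge.

\begin{lem}\label{lem:sweep}
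If $(\ast)$ holds and all trees have depth $\tO(k)$, then a sweep is cheap.
\end{lem}
\begin{proof}
We derandomize the random delays of \cite{LMR94}. Let $a=\Theta(k)$ be a power of two. In a top-down sweep, the edges at depth $j$ of the tree named $x$ are used in time slot $g(x)+j$. For an edge $e$ of $G$ and a slot $s$, form the test of all pairs $(x,s-j)$ such that $0\le s-j<a$ and tree $x$ uses $e$ at depth $j$. It has size $\tO(k)$, so Lemma~\ref{lem:hash} gives $\tO(1)$ hits. By $(\ast)$, each hit represents $\tO(1)$ tree edges. Hence $\tO(k)$ slots of $\tO(1)$ rounds suffice, and $\tO(n)$ messages are sent along the trees. Reversing time gives a bottom-up sweep.
\end{proof}

With $O(1)$ sweeps, the clusters can compute aggregates, number marked nodes, or re-root their trees. To re-root, one sweep marks the path from the new root to the old root, and another distributes the new depths. When a tree is attached to another, these sweeps run on the old trees and also deliver the new name. The schedule is then recomputed. A token is made the root of its tree before it moves. Thus Step 1(a) is cheap, and it remains to implement the three operations.

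For \Merge, the matching is found from a Cole--Vishkin coloring of the pointer graph \cite{CV86,KP98}. Each of its $\tO(1)$ steps takes $O(1)$ sweeps and one exchange over the edges of the parts.

For \Select$(r)$, each cluster numbers $r$ of its candidates $0,\dots,r-1$ and ignores the rest. A candidate is described by the pair (name of its tree, its number). A queue with a common host is one test. A queue in a block is sent up the block tree: each vertex packs the pairs it holds into tests of size $r$ and forwards the fewer than $r$ that remain. The portal forms one last test. This takes $\tO(r)$ rounds and $\tO(n)$ messages. Apply Lemma~\ref{lem:hash} with $a=r$, and choose the candidates that are hit. Each cluster gets exactly one, and the bound on queues follows.

For \Route, the tokens first climb their block trees, deepest level first. Tokens of the same part unite whenever they meet. At the portal they enter one of the block's hypercube nodes. The coordinates of the hypercubes are then processed one at a time. For each coordinate we choose a function $g$ from part identifiers to $\{0,1\}$. Each token of part $x$ moves, if necessary, so that this coordinate becomes $g(x)$. Tokens of one part at the same hypercube node unite.

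To choose $g$, each hypercube node forms the two tests $\{(x,0)\}_x$ and $\{(x,1)\}_x$, where $x$ ranges over the parts present there. If each node held at most $\ell$ tokens, then by Lemma~\ref{lem:hash} it now holds at most $(1+1/\log n)\ell+O(\log^2n)$. There are $O(\log n)$ coordinates, so this number stays $\tO(k)$. At the end, all tokens of a part in a router have met. Every block-tree edge and every hypercube edge was crossed by $\tO(k)$ tokens, at most one per part. The new names and depths are sent back along the trajectories, and then down the old trees. All of this is cheap.

The construction uses $\tO(1)$ cheap operations. Two sweeps of the final trees solve partwise aggregation.

\paragraph{Large or unknown diameter.}
If $q<\log^2n$, then $k>\sqrt n/\log n$, and the $\tO(D+\sqrt n)$ approach of \cite{HHW18} suffices. In our terms, run \Merge, where heavy means having at least $\tau=\max\{D,\sqrt n\}$ vertices. The trees are disjoint, so they need no scheduling, and they have diameter $\tO(\tau)$ by Lemma~\ref{lem:merge} below. Connect each of the at most $n/\tau$ remaining clusters to the root of the BFS tree. Pipelining along these paths takes $O(\tau)$ rounds and $O(n)$ messages. The depth of the BFS tree can stand in for $D$ here.

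Suppose that $D$ is unknown. If the BFS tree has depth more than $\log n$, use the construction just described. Otherwise try $D'=3,4,\dots$, as in \cite{KP21}, and switch to that construction if $n^{1/(D'-1)}$ drops below $\log^2n$. Apart from the depth of the BFS tree, the diameter is used only to guarantee progress in Section~\ref{sec:proof-stations}. A lack of progress there is detected by counting. The first successful guess has $D'\le D$, and so $k_{D'}\le k_D$.

\section{Dilation Argument}\label{sec:dilation}
The following theorem, together with Theorem~\ref{thm:stations}, completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:dilation}
At every moment of the construction, every cluster tree has diameter $\tO(k)$.
\end{thm}

\paragraph{Overview.}
Each level of the forest multiplies the diameters by about $q$. When tokens reach their destinations, a part has only a few clusters that carry them. We then \emph{charge} nodes of these clusters, and bound their contribution once and for all. This is valid because an earlier tree stays connected inside all later trees, so a later path meets it in a single subpath.

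\begin{lem}\label{lem:merge}
During a call to \Merge, every path in a tree splits into $O(\log n)$ subpaths. Each lies in the tree of a cluster that was light at some time during the call, except for at most one, which lies in the tree of a cluster that was heavy when the call began.
\end{lem}
\begin{proof}
When light clusters combine around a matched pair, a path meets at most four of them. Two heavy clusters are never joined. Once a cluster is heavy, each phase attaches light clusters directly to it, which adds at most two subpaths.
\end{proof}

Call the home nodes of router vertices \emph{router nodes}. Call all other nodes that exist by the end of Step 1 \emph{forest nodes}.

\begin{lem}\label{lem:forest}
Throughout Step 1, every path in a tree has at most $3q^{h'-1}$ forest nodes and $\tO(\rho)$ router nodes.
\end{lem}
\begin{proof}
We show that after the $j$th execution of Step 1(a), a path has at most $a_j=3q^{j-1}$ forest nodes. This is clear for $j=1$. At that moment, any cluster that is not full either has exactly one token or is a single router vertex. In the following \Merge, a light cluster is therefore made of router vertices and fewer than $r$ clusters with tokens. By Lemma~\ref{lem:merge}, a path has $O(ra_j\log n)$ forest nodes. The next execution of Step 1(a) at most doubles this number and adds one. For large $C$, the result is at most $qa_j$.

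A cluster that is light, or that takes part in Step 1(a), has fewer than $\bar\rho$ router nodes. So a tree formed in Step 1(a) has fewer than $2\bar\rho$ of them on any path. By Lemma~\ref{lem:merge}, each \Merge\ raises the maximum over all paths by an additive $O(\rho\log n)$. There are at most $\log n$ such calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
After Step 1 all tokens are hosted in $R$, so a part has at most $|R|$ clusters with tokens. Charge their forest nodes. By Lemma~\ref{lem:forest}, any later path contains at most $3q^{h'-1}|R|=\tO(k)$ of these nodes.

In Step 2, the only uncharged nodes of a light cluster are its fewer than $\bar\rho$ router nodes. A path in an initially heavy cluster has $\tO(\rho)$ nodes, since $q^{h'-1}\le\rho$. By Lemma~\ref{lem:merge}, every path has $\tO(\rho)$ uncharged nodes during and after Step 2.

A path in a tree formed by \Route\ meets at most two old trees and $\tO(1)$ new nodes. So the same bound holds after Step 3. Each part now has $\tO(\sigma)$ clusters that were routed in fine routers. Charge their uncharged nodes. They contribute $\tO(\sigma\rho)=\tO(k)$ nodes to any later path.

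Every other cluster has exactly one token. In Step 4, a light cluster therefore has $\tO(\bar\sigma\rho)=\tO(k)$ uncharged nodes on any path. By Lemma~\ref{lem:merge}, all trees have diameter $\tO(k)$, and \Route\ preserves this. Each part is left with at most one cluster per coarse router, that is, with $\tO(1)$ clusters. Step 5 joins them into a tree of diameter $\tO(k)$.
\end{proof}

\section{Computing the Stations}\label{sec:stations}
Given $U\subseteq V$ and an integer $s\ge1$, we partition $U$ into \emph{$s$-blocks} by one pass up the BFS tree. Each vertex receives a pending set of size less than $s$ from each child, and adds its own singleton if it lies in $U$. It accumulates these sets, closes a block whenever the size reaches $s$, and passes on the remainder. The root closes the last remainder. Only sizes are communicated. All blocks have size less than $2s$, all but at most one have size at least $s$, and their trees are edge-disjoint.

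\subsection{Short Paths or a Small Cut}
The next lemma is a coarse form of the length-constrained flows of \cite{HHS23}. We prove it directly, using path counting and flow rounding in the manner of Cohen \cite{Coh95}.

\begin{lem}\label{lem:paths}
Let $\mathcal A$ and $\mathcal B$ be disjoint families of blocks with edge-disjoint trees. The family $\mathcal B$ may consist of up to $n$ copies of a one-vertex block. Let $1\le\kappa\le n$ be an integer. For some $\Lambda=O(\log n)$, a deterministic algorithm finds the following in $\tO(\kappa)$ rounds and $\tO(m)$ messages.
\begin{enumerate}
\item[(a)] A matching of some size $t$ between $\mathcal A$ and $\mathcal B$, whose pairs are joined by portal-to-portal walks of length $O(\log n)$ and total congestion $\tO(\kappa)$.
\item[(b)] At most $\Lambda t$ \emph{marked} blocks and a set $F$ of at most $\Lambda t/\kappa$ edges. Every walk of length at most $D+1$ from a member of an unmarked block of $\mathcal A$ to a member of an unmarked block of $\mathcal B$ uses an edge of $F$.
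\end{enumerate}
\end{lem}
\begin{proof}
Build an acyclic network on $D+2$ layers, each a copy of $V$. There is an arc from $u$ in one layer to $v$ in the next if $uv\in E$, with capacity $\kappa$, or if $u=v$, with unbounded capacity. Each block of $\mathcal A$ has its own source, joined by an arc of capacity $1$ to the portal of a copy of its tree. The copy is directed away from the portal and leads to the members in the first layer, with unbounded capacities. The blocks of $\mathcal B$ are attached symmetrically to the last layer and to sinks. Source--sink paths have at most $\lambda=O(\log n)$ arcs, and there are at most $2^T$ of them, where $T=O(\log^2n)$. Each edge of $G$ simulates $O(\log n)$ arcs.

\emph{A fractional flow.} Give every source--sink path weight $2^{-T}$. An arc is \emph{tight} if its load is at least half its capacity. Repeat $T+1$ times: double the weight of every path that has no tight arc. All such paths have the same weight, so the loads can be updated by counting paths forwards and backwards, in $\tO(1)$ rounds. Capacities are never exceeded. At the end every path has a tight arc, since otherwise its weight would be $2$. If the flow has value $v$, the tight arcs have total capacity at most $2\lambda v$. Let $F$ consist of the edges with a tight arc between layers, and mark the blocks whose source or sink arc is tight. It suffices to find an integral flow of value $t\ge v/2$, and to set $\Lambda=4\lambda$.

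\emph{Rounding.} For $\eta=2^{-T},\dots,\frac14,\frac12$, we turn multiples of $\eta$ into multiples of $2\eta$. Call an arc \emph{odd} if its load is an odd multiple of $\eta$. Every inner node meets an even number of odd arcs. Pairing them up decomposes the odd arcs into trails, which are closed or have both ends at sources or sinks. Cut the trails with at least $L$ arcs into segments of $\Theta(L)$ arcs, which takes $\tO(L)$ rounds \cite{CV86}. Orient each segment and each uncut trail, directing uncut source--sink trails towards the sink. Push $\eta$ units along each of them, adding on forward arcs and subtracting on backward arcs. All loads become multiples of $2\eta$, and capacities are respected.

Uncut trails preserve conservation and do not lower the value. If the previous value was $v'$, there were at most $\lambda v'/\eta$ odd arcs. The ends of the segments thus cause a total imbalance and loss of $O(\lambda v'/L)$. Restore conservation by a forward pass that cancels surplus outflow, and a backward pass that cancels surplus inflow. This keeps loads multiples of $2\eta$, and loses at most the total imbalance. With $L$ a large multiple of $\lambda T$, the $T$ steps together lose at most half the value.

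Finally, decompose the integral flow by forwarding $t$ labeled packets. This takes $\tO(\kappa)$ rounds and $\tO(n)$ messages.
\end{proof}

\subsection{Routers or a Small Cut}
Blocks are \emph{in contact} if all of them can cheaply exchange $\tO(1)$ bits each with the coordinator. Any $O(k)$ blocks are in contact through the BFS tree. We use the following standard consequence of the multicommodity flow theorem of Leighton and Rao.

\begin{fact}[\cite{LR99}]\label{fact:lr}
Consider a multigraph with at most $n$ vertices and maximum degree at most $\Delta$, in which every set $Y$ of at most half the vertices has at least $\varphi|Y|$ outgoing edges. Any list of vertex pairs in which each vertex occurs at most $\Delta$ times can be joined by paths of length and congestion $(\Delta\varphi^{-1}\log n)^{O(1)}$.
\end{fact}

\begin{lem}\label{lem:game}
Let $\delta=2^{-12}$ and $0<\theta\le1$. Suppose that $U$ is partitioned into $M$ $s$-blocks that are in contact. There is a cheap procedure that finds one of the following.
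\begin{enumerate}
\item[(A)] At most $1/\theta$ routers on disjoint sets of these blocks, together containing at least $|U|/4$ vertices. Their walks have total congestion $\tO(1)$.
\item[(B)] A set $F$ of at most $\delta M$ edges, and a set $U'\subseteq U$ with $|U'|\ge|U|/2$, divided into classes of size less than $\theta|U|$. Every path of length at most $D$ between different classes uses an edge of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
If $M=1$, the single block is a router. Otherwise $Ms\le2|U|$. Put $\ell=\lceil\log M\rceil$, $\epsilon=\delta/(\Lambda\ell)$ and $\varphi=\epsilon/(8\ell)$. The coordinator maintains a multigraph $X$ on the blocks, initially with no edges, and repeats the following iteration.

It first divides the blocks into classes. Starting from a single class, it splits any class $K$ that has a subset $Y$ with $|Y|\le|K|/2$ and fewer than $\varphi|Y|$ edges to $K\setminus Y$. A block is on the smaller side at most $\ell$ times, so at most $\epsilon M/8$ edges join different classes. A class is \emph{large} if its blocks contain at least $\theta|U|$ vertices. If the large classes contain at least $|U|/4$ vertices, we stop with outcome (A).

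Otherwise, give the classes distinct $\ell$-bit labels. For each bit, apply Lemma~\ref{lem:paths} with $\kappa=1$, taking as $\mathcal A$ and $\mathcal B$ the blocks whose label has $0$ and $1$ in that position. If some matching has more than $\epsilon M$ edges, add one such matching to $X$ and start a new iteration. If none does, let $F$ be the union of the $\ell$ cuts, so $|F|\le\delta M$. At most $\delta M$ blocks were marked, and they contain at most $2\delta Ms\le|U|/4$ vertices. Let $U'$ consist of the members of the unmarked blocks in classes that are not large. Distinct labels differ in some bit, so (B) holds.

To bound the number of iterations, we use the entropy potential of \cite{KKOV07}. Give each block $\beta$ a distribution $p_\beta$ on blocks, initially concentrated on $\beta$. Whenever an edge is added to $X$, replace the distributions at its ends by their average. The sum of the entropies never decreases, and is at most $M\ell$.

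Fix the classes of one iteration, and let the \emph{leak} of $\beta$ be the mass of $p_\beta$ outside the class of $\beta$. Replay the construction of $X$. An edge inside a class preserves the total leak, and any other edge raises it by at most $1$. Hence at most $\epsilon M/2$ blocks have leak above $1/4$. The new matching joins different classes, so more than $\epsilon M/2$ of its edges join distributions at total variation distance at least $1/2$. By Pinsker's inequality, each such edge raises the entropy sum by $\Omega(1)$. There are therefore $O(\ell/\epsilon)=\tO(1)$ iterations.

It follows that $X$ has degree $\tO(1)$, and that the walks realizing its edges have congestion $\tO(1)$. In outcome (A), each large class induces a graph of expansion at least $\varphi$. By Fact~\ref{fact:lr}, the coordinator can embed a hypercube in it with length and congestion $\tO(1)$. It sends each block the $\tO(1)$ paths that visit it, and the portals inform the vertices on the corresponding walks.
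\end{proof}

\subsection{Proof of Theorem~\ref{thm:stations}}\label{sec:proof-stations}
A vertex is \emph{served} once it lies in a block of a router or within distance $h'$ of $R$. Let $U$ be the set of unserved vertices. We give a cheap procedure that serves at least $|U|/16$ of them. It adds $O(k/q^{h'-1})$ vertices to $R$, at most $\sigma$ fine routers and $O(1)$ coarse routers. Repeating it $O(\log n)$ times proves the theorem. Note that $k/q^{h'-1}$ equals $q$ for even $D$, equals $q^{3/2}$ for odd $D\ge5$, and equals $k$ for $D=3$. We write $V(F)$ for the set of endpoints of the edges in $F$.

\paragraph{Even diameter, $D=2h+2$.}
Apply Lemma~\ref{lem:game} to $U$ with $s=\lceil k^2\rceil$ and $\theta=1/4$. Here $M\le q+1=O(k)$. Outcome (A) gives coarse routers. In outcome (B), add $V(F)$ to $R$. A shortest path between two classes uses an edge of $F$, so one of its ends is within distance $h$ of $V(F)$. Hence the unserved vertices of $U'$ all lie in one class, and at least $|U|/4$ vertices are served.

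\paragraph{Odd diameter, $D=2h+1$: removing heavy balls.}
We first either serve $|U|/4$ vertices, or find a set $W\subseteq U$ such that
\begin{equation}\label{eq:light}
|W|\ge|U|/4,\quad\text{and every ball of radius $h$ contains at most $|U|/\sqrt q$ vertices of $W$.}
\end{equation}

For $D\ge5$, apply Lemma~\ref{lem:game} with $s=\lceil k\rho\rceil$ and $\theta=1/\sqrt q$. Here $M\le q^{3/2}+1=O(k)$. Outcome (A) gives at most $\sigma$ fine routers. In outcome (B), add $V(F)$ to $R$, and let $W$ consist of the vertices of $U'$ at distance at least $h$ from $V(F)$. The rest of $U'$ is served, so we may assume that $|W|\ge|U|/4$. A path of length at most $h$ that starts in $W$ avoids $F$. Two vertices of $W$ in a common ball of radius $h$ therefore lie in the same class, which gives \eqref{eq:light}.

For $D=3$ we have $h=1$ and $\sqrt q=k$. As long as some closed neighborhood contains more than $|U|/k$ unserved vertices, add its center to $R$. This happens at most $k$ times. Let $W$ be the set that remains; either $|W|<|U|/4$, or \eqref{eq:light} holds. To implement this, each vertex counts its unserved neighbors, and tells its BFS parent when its subtree no longer contains an eligible center. Each such notice is sent once, and the root finds a center by walking down the tree. The total cost is $\tO(k)$ rounds and $\tO(m)$ messages.

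\paragraph{Odd diameter: serving $W$.}
Apply Lemma~\ref{lem:game} to $W$ with $s=\lceil k^2\rceil$ and $\theta=1/8$. Here $M\le q+1\le2q$, so the blocks are in contact if $D\ge5$. Contact for $D=3$ is established below. Outcome (A) serves $|W|/4\ge|U|/16$ vertices with coarse routers.

In outcome (B), write $W'$ for the set provided by the lemma. Suppose that at least $|W|/4$ of its vertices are at distance at least $h$ from $V(F)$. Among these there are at least $|W|^2/32$ ordered pairs $(x,y)$ in different classes. For each such pair, a shortest path has length at most $2h+1$ and traverses an edge $(a,b)$ of $F$. This forces $\operatorname{dist}(x,a)=\operatorname{dist}(b,y)=h$. By \eqref{eq:light}, the number of such pairs is at most
\[2|F|\cdot|U|^2/q\le4\delta|U|^2\le|W|^2/64,\]
a contradiction. So at least $|W|/4$ vertices of $W'$ are within distance $h-1$ of $V(F)$. For $D\ge5$, adding $V(F)$ to $R$ serves them. For $D=3$ they would lie in $V(F)$, which has at most $2\delta M\le2\delta|W|$ vertices. In that case outcome (B) cannot occur.

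\paragraph{Contact for $D=3$.}
Now $n=k^4$, and by \eqref{eq:light} a closed neighborhood contains at most $k^3$ vertices of $W$. The coordinator $z$ has maximum degree in a graph of diameter at most $3$, so its degree is at least $n^{1/3}/2>k$. The undersized block, if there is one, uses the BFS tree. Let $\mathcal A$ consist of the $M'\le k^2$ other blocks that are not yet connected to $z$. Apply Lemma~\ref{lem:paths} with $\kappa=\lceil k\rceil$ and with $M'$ copies of $z$ as $\mathcal B$. We claim that $t\ge M'/(8\Lambda)$.

If not, then $|F|<M'/(8k)\le k/8$, so $z$ has a neighbor $y\notin V(F)$. Some copy of $z$ is unmarked, and so are at least $7M'/8$ blocks of $\mathcal A$. Let $x$ be a member of such a block. A shortest path from $x$ to $y$, followed by the edge $yz$, must use an edge of $F$. That edge is not incident to $y$, so $x$ is within distance $1$ of $V(F)$. Counting these vertices gives $7M'k^2/8\le2|F|k^3<M'k^2/4$, a contradiction.

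Thus $\tO(1)$ applications connect all blocks to $z$, by walks of length $\tO(1)$ and congestion $\tO(k)$. Forwarding packets along them one hop at a time is cheap. \qed

\section{The Optimal Quality}\label{sec:exact}
We prove Theorem~\ref{thm:exact}. Again we may assume that $n$ is large, and we keep the notation $q=n^{1/(D-1)}$. Let $d=\lceil\sqrt{n/\Psi}\,\rceil$, so that $d\ge n^{1/5}$.

The function $\Psi$ comes from the tradeoff between hop-diameter and total edge length for graphs on a line. This tradeoff was studied by Dinitz, Elkin and Solomon \cite{DES08} and by Bhore and Milenkovi\'c \cite{BM25}. Lemma~\ref{lem:dual} is a version of their lower bounds in which one unit of each edge's length is free. Its weights play the role of the moving cuts of \cite{HWZ21}.

\subsection{The Upper Bound}
If $D>n^{1/100}$, then $\Psi=O(1)$ and the bound $O(D+\sqrt n)$ of \cite{GH16} suffices. Assume from now on that $D\le n^{1/100}$.

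\begin{lem}\label{lem:dual}
There is an absolute constant $\gamma>0$ with the following property. Let $S$ be a part and $u,v\in S$. Let $w\ge0$ be edge weights that vanish on all edges incident to $S$, with $w(E)\le\gamma\Psi d/10$. Then, under the lengths $1+w(e)$, the distance from $u$ to $v$ is less than $d$.
\end{lem}
\begin{proof}
Put $\lambda=\gamma\Psi$. Let $\phi(x)$ be the distance from $u$ to $x$ under these lengths, and suppose that $\phi(v)\ge d$. The \emph{shadow} of an edge $e=xy$ with $\phi(x)\le\phi(y)$ is the possibly empty interval $I_e=[\phi(x)+1,\phi(y)]$. Its length is at most $w(e)$.

Pack $[0,d]$ with at least $d/(20D)$ \emph{zones}, which are intervals of length $10D$. At least half of the zones $J$ satisfy
\begin{equation}\label{eq:zone}
\textstyle\sum_e|I_e\cap J|\le4\lambda D .
\end{equation}
Let $L=\lfloor d/(200D)\rfloor\ge d/(400D)$, and take such zones $J_1,\dots,J_{4L+1}$, from left to right. Along a $u$--$v$ path in $G[S]$, the function $\phi$ changes by at most $1$ per step. So we can choose $x_1,\dots,x_{2L}\in S$ with $\phi(x_i)\in J_{2i}$.

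\emph{Balls are small.} Let $f(j)$ be the number of vectors in $\mathbb Z^j$ of $\ell_1$-norm at most $\lambda$. We claim that, for every vertex $a$ and every $0\le j\le D$, at most $2f(j)$ of the $x_i$ have a neighbor within distance $j$ of $a$ in $G$.

Take a BFS tree of depth $j$ from $a$. Put $\psi(a)=\phi(a)$, and for a child $y$ of $x$ put $\psi(y)=\psi(x)\pm|I_{xy}|$, with the sign of $\phi(y)-\phi(x)$. Then $|\psi-\phi|\le D$. Moreover, if $I_{xy}$ is nonempty, the interval between $\psi(x)$ and $\psi(y)$ is a translate of it by at most $D$. By \eqref{eq:zone} and averaging, the middle $6D$ units of $J_{2i+1}$ contain a point $\theta_i$ that is not a value of $\psi$ and lies in at most $\lambda$ of these intervals.

For $1\le p\le j$, let $b_p(i)$ be the number of tree edges from depth $p-1$ to depth $p$ along which $\psi$ crosses $\theta_i$ upwards, minus the number along which it crosses downwards. The vector $b(i)$ has norm at most $\lambda$. Suppose that $i<i'$, that $x_{i'}$ has a neighbor $y$ in the tree, and that $\theta_i$ and $\theta_{i'}$ lie on the same side of $\psi(a)$. Since $|\psi(y)-\phi(x_{i'})|\le D+1<2D$, the interval $(\theta_i,\theta_{i'})$ contains $\psi(y)$. Let $p\ge1$ be the least depth of a tree vertex that $\psi$ maps into this interval. No edge from depth $p-1$ starts in the interval. Hence $b_p(i)-b_p(i')$ equals the number of vertices of depth $p$ mapped into it, which is positive. So on each side of $\psi(a)$ the indices being counted have distinct vectors, and the claim follows.

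\emph{Some edge is used often.} Fix a shortest path in $G$ for each of the $L^2$ pairs $(x_i,x_{i'})$ with $i\le L<i'$. Such a path has at most $D$ edges, so its shadows cover at least $9D$ units of $J_{2L+1}$. By \eqref{eq:zone}, some edge $e$ with $w(e)>0$ lies on at least $L^2/\lambda$ of the paths. It is not incident to $S$, so it is never a first or last edge. On each of these paths, for some $0\le j\le D-3$, the second vertex is within distance $j$ of one end of $e$, and the penultimate vertex is within distance $D-3-j$ of the other. By the claim,
\[L^2/\lambda\le8\sum_{j=0}^{D-3}f(j)f(D-3-j).\]
For $0<\xi<1$, summing $\xi^{\|b\|_1}$ over $b\in\mathbb Z^j$ gives $f(j)\le\xi^{-\lambda}\big(\frac{1+\xi}{1-\xi}\big)^j$. Taking $\xi=\lambda/(\lambda+D)$, we obtain
\begin{equation}\label{eq:count}
d^2/(400D)^2\le L^2\le8\lambda D\,(1+D/\lambda)^{2\lambda}(1+2\lambda/D)^{D-3}.
\end{equation}

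Suppose first that $D\le\log n$. Then $q\ge2$, $\lambda=\gamma qD$ and $d^2\ge q^{D-2}/D$. Let $\Phi(x)=(1+1/x)^{2x}(1+2x)$. We have $\Phi(x)\to1$ as $x\to0$, and $\Phi(x)\le e^2(1+2x)$. So for small $\gamma$, $\Phi(\gamma q)\le2q/3$ for all $q\ge2$. The right side of \eqref{eq:count} is thus at most $8e^6\gamma qD^2(2q/3)^{D-3}$. This gives $1=O(\gamma D^5(2/3)^D)$, which is false for small $\gamma$.

Now suppose that $y=D/\log n>1$. Then $\lambda=\gamma\log n/\log(2y)$ and $1+D/\lambda\le(2y)^2/\gamma$. Consequently
\[(1+D/\lambda)^{2\lambda}\le n^{4\gamma+2\gamma\log(1/\gamma)},\qquad (1+2\lambda/D)^D\le e^{2\lambda}\le n^{3\gamma}.\]
For small $\gamma$, the right side of \eqref{eq:count} is below $\sqrt n$. The left side exceeds $\sqrt n$, because $d^2\ge n/\log n$.
\end{proof}

By scaling, for any nonzero weights $w$ as in the lemma there is a $u$--$v$ path with fewer than $d$ edges and weight at most $10w(E)/(\gamma\Psi)$. The minimax theorem then gives a distribution on $u$--$v$ paths with fewer than $d$ edges, under which every edge not incident to $S$ is used with probability at most $10/(\gamma\Psi)$.

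Parts with at most $d$ vertices need no shortcut. In every other part $S$, choose a maximal set of \emph{centers} at pairwise distance more than $d$ in $G[S]$. There are at most $2|S|/d$ of them. Join one fixed center to each of the others by an independent sample from the above distribution. The dilation is at most $4d$. An edge is incident to at most two parts, and the expected number of paths of other parts through it is $O(n/(d\Psi))=O(d)$. Since $d\ge n^{1/5}$, the Chernoff bound and a union bound give congestion $O(d)$ with positive probability.

\subsection{The Lower Bound}
Take a path on $D$ vertices as a part, and attach all other vertices to one of its ends. This shows that $Q(n,D)\ge D-1$.

For the other term, we use the construction of \cite{PR00,LPP06,Elk04} with a suitable backbone. Let $L=d-1$. Suppose that $Y$ is a graph on $\{0,\dots,L-1\}$ with diameter at most $D-2$, whose edges $ij$ have total \emph{span} $\sum|i-j|=O(\Psi L)$. Add $\Gamma=\lfloor n/L\rfloor-1$ disjoint paths on $L$ vertices each, and let these be the parts. Join the $i$th vertex of each path to vertex $i$ of $Y$, and attach any leftover vertices to vertex $0$. The diameter is at most $D$.

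If the dilation is less than $(L-1)/2$, every part must connect its two ends using edges of $Y$ of total span at least $(L-1)/2$. The congestion is then $\Omega(\Gamma/\Psi)=\Omega(d)$. It remains to construct $Y$.

For $D\le\log n$, we have $L\le k_D$. Let $b=\lceil q\rceil$ and $g=\lfloor(D-2)/2\rfloor$. For $j=1,\dots,g$, join each multiple of $b^{j-1}$ that is not a multiple of $b^j$ to the preceding multiple of $b^j$. Each level has span at most $bL$. If $D$ is even, the only multiple of $b^g$ is $0$. If $D$ is odd, there are at most $\lceil\sqrt q\,\rceil$ multiples, and we join them pairwise at a cost of $O(qL)$. The diameter is at most $D-2$, and the span is $O(DqL)$.

For $\log n<D\le10\log n$, the bound follows from the case $D=\lfloor\log n\rfloor$. For larger $D$, let $b=\lfloor D/(4\log n)\rfloor\ge2$ and $g=\lceil\log_bL\rceil=O(\Psi)$. For $j=1,\dots,g$, join each multiple of $b^{j-1}$ that is not a multiple of $b^j$ to the preceding multiple of $b^{j-1}$. Each level has span at most $L$, and every vertex reaches $0$ within $gb\le D/4$ steps. This completes the proof of Theorem~\ref{thm:exact}. \qed

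\section{Applications to Distributed Optimization}
To prove Corollary~\ref{cor:mst}, run Bor\r{u}vka's algorithm with the current fragments as parts. In each phase, apply Theorem~\ref{thm:main}, and let each fragment point along its lightest outgoing edge. Combine the fragments as in one phase of \Merge\ with every fragment light. The matching, and the announcement of the new leaders, take $\tO(1)$ aggregations over the old fragments. The number of fragments at least halves, so $O(\log n)$ phases suffice. Run inside given parts, the same process elects their leaders, so leaders need not be part of the input.

\begin{fact}[\cite{GH16}; see {\cite{HHW18}}]
With polynomially bounded weights, a $(1+\epsilon)$-approximate minimum cut can be found with high probability using $(\epsilon^{-1}\log n)^{O(1)}$ MST computations, partwise aggregations and rounds of communication between neighbors.
\end{fact}

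\begin{cor}
For constant $\epsilon>0$ and every $D\ge3$, a $(1+\epsilon)$-approximate minimum cut of a graph with diameter at most $D$ and polynomially bounded weights can be found with high probability in $\tO(D+k_D)$ rounds and $\tO(m)$ messages.
\end{cor}

\end{document}
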